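# The Cauchy law and convex compactness: Komlós theorems for random variables and semimartingales without integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every sequence of real random variables has forward convex combinations that tend to infinity in absolute value on one event and equal $f+\sigma C_n+o(1)$ on its complement, where the $C_n$ are independent standard Cauchy variables. So Cauchy noise is the only obstruction to the Komlós lemma on bounded convex sets. We transfer this result to semimartingales and characterize the convexly compact sets of the Émery topology: they are the closed bounded convex sets that contain no $\ell^1$-sequence. We also find the sharp tail condition for Melnikov's $\sigma$-localized compactness theorem, and prove its conclusion for all nonnegative supermartingales starting at 1 and all $L^1$-bounded martingales.

## 1. Introduction

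### 1.1 Notation

The filtration $(\mathcal F_t)_{t\le T}$ satisfies the usual conditions, and $\mathcal F_0$ is trivial. Let $\mathcal P$ be the predictable $\sigma$-field on $\bar\Omega=\Omega\times[0,T]$. Let $\mathcal S$ be the space of real semimartingales null at 0. For other semimartingales, the notions below refer to $X-X_0$. Put
$$\|g\|=\mathbb E[1\wedge|g|]\quad(g\in L^0),\qquad \|X\|=\sup_{H\text{ predictable},\,|H|\le1}\mathbb E[1\wedge|(H\cdot X)_T|]\quad(X\in\mathcal S).$$
These define convergence in probability and the Émery topology [E]. Both spaces are complete metric vector spaces, and in general neither is locally convex. A set $K$ is *bounded* if $\sup_{x\in K}\|\varepsilon x\|\to0$ as $\varepsilon\to0$. In $\mathcal S$ this is predictable uniform tightness.

- *Convex blocks* of $(x_n)$ are vectors $y_n\in\operatorname{co}\{x_k:k\in I_n\}$, where $I_1<I_2<\cdots$ are finite sets. Any sequence $y_n\in\operatorname{co}\{x_k:k\ge n\}$ has a subsequence of this form.
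- A closed convex set is *convexly compact* [Z] if every family of closed convex subsets with the finite intersection property has a common point.
- $(x_n)$ is an *$\ell^1$-sequence* if its convex hull is bounded and $\|\sum\alpha_nx_n\|$ is bounded away from 0 over finite sums with $\sum|\alpha_n|=1$. That is, it is equivalent to the unit vector basis of $\ell^1$.
- $X^n\to X$ *$\sigma$-locally* [M] if there are predictable sets $D_j\uparrow\bar\Omega$ with $1_{D_j}\cdot X^n\to1_{D_j}\cdot X$ in $\mathcal S$ for every $j$.

### 1.2 What was known

**Random variables.** A sequence has almost surely convergent convex blocks if it is bounded in $L^1$ (Komlós [Ko]). The same holds if it is nonnegative with bounded convex hull (Delbaen–Schachermayer [DS94, Lemma A1.1]). We call these two facts the *Komlós lemma*. Žitković [Z] showed that a closed convex subset of $L^0_+$ is convexly compact exactly when it is bounded. Independent Cauchy variables show that this fails without positivity.

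Recently Berkes, Karatzas and Schachermayer [BKS] characterized the hereditary laws of large numbers. Their strong law is equivalent to an $L^1$ bound along a subsequence under an equivalent measure. Their weak law involves random correctors that need not converge.

**Martingales.** Delbaen and Schachermayer [DS99] proved compactness principles for $H^1$-bounded martingales and for stochastic integrals that are bounded below. For nonnegative supermartingales, Föllmer and Kramkov [FK] obtained Fatou limits. Czichowsky and Schachermayer [CS] obtained convergence at all stopping times, and for integrals of finite variation integrands. In arbitrage theory, Émery convergence is derived from maximality properties of the limit [DS94, Ka, CT].

**Semimartingales.** The starting point of this paper is Melnikov's theorem [M, Theorem 1]. It gives $\sigma$-locally convergent convex blocks when
$$\operatorname{co}\{|(H\cdot X^n)_T|:n\ge1,\ |H|\le1\}\ \text{ is bounded in }L^0.\tag{M}$$
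Because of the absolute values, (M) is an $L^1$ bound under an equivalent measure. His criterion for Émery convergence [M, Theorem 4] asks for convex combinations that satisfy (M) and are uniformly small on disjoint predictable sets.

Melnikov's stated goal is to see how much compactness survives for general semimartingales. We answer this assuming only that the convex hull is bounded, a condition that every convexly compact set satisfies.

### 1.3 Results

To my knowledge, the following five theorems are new.

**Theorem 1.** *Let $(f_n)$ be any sequence of real random variables. There are convex blocks $(g_n)$, an event $E$, real random variables $f$ and $\sigma\ge0$, and i.i.d. standard Cauchy variables $C_n$ on an extension of the probability space, such that almost surely*
$$|g_n|\to\infty\ \text{ on }E,\qquad g_n-f-\sigma C_n\to0\ \text{ off }E.$$
*If $\operatorname{co}\{f_n\}$ is bounded, one can arrange that $E=\emptyset$, that $\sum_n\|g_n-f-\sigma C_n\|<\infty$, and that $g_n\to f+\sigma C$ in law, with $C$ standard Cauchy and independent of $(f,\sigma)$.*

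**Theorem 2.** *In $L^0$ and in $\mathcal S$, every sequence with bounded convex hull has convex blocks that either converge or form an $\ell^1$-sequence. For a closed convex subset $K$ of either space, the following are equivalent:*

1. *$K$ is convexly compact.*
2. *Every sequence in $K$ has convergent convex blocks.*
3. *$K$ is bounded and contains no $\ell^1$-sequence.*

For deterministic absolutely continuous processes, this is the Kadec–Pełczyński criterion for weak compactness of convex sets in $L^1$ [KP]. The dichotomy is not a general fact about metric vector spaces: it fails for the summing basis of $c_0$.

The next theorem identifies the obstructions in $\mathcal S$. Section 4 attaches to a sequence $(X^n)$ a probability $m$ on $\mathcal P$ and a linear map $X\mapsto\dot X$ on its span. The *tangent variable* $\dot X$ lives on an extension $(\hat\Omega,\hat{\mathbb P})$ of $(\bar\Omega,\mathcal P,m)$. Given $(\omega,t)$, it is infinitely divisible, and its Lévy triplet is the differential characteristics of $X$ at $(\omega,t)$. If $m(D)=0$, then $1_D\cdot X=0$.

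**Theorem 3.** *Let $(X^n)\subset\mathcal S$ have bounded convex hull. There are convex blocks $(Y^n)$, a semimartingale $Y$, and disjoint predictable sets $\Gamma,G_1,G_2,\dots$ such that*
$$Y^n=Y+1_\Gamma\cdot Y^n+U^n+R^n,\qquad U^n=1_{G_n}\cdot U^n,\qquad\sum_n\|R^n\|<\infty,\tag{1.1}$$
*and the following hold.*

*(a) Cauchy noise. We have $\dot Y^n-\eta-\sigma C_n\to0$ a.s., for some random variables $\eta$ and $\sigma\ge0$ and i.i.d. standard Cauchy variables $C_n$, and $\Gamma=\{\hat{\mathbb P}(\sigma>0\mid\mathcal P)>0\}$. If $D\in\mathcal P$ and $m(D\cap\Gamma)>0$, then a tail of $(1_D\cdot Y^n)$ is an $\ell^1$-sequence.*

*(b) Concentration. Either all $U^n$ vanish, or $(U^n)$ is an $\ell^1$-sequence.*

If $m(\Gamma)=0$, then $Y^n\to Y$ $\sigma$-locally, along $D_j=\bar\Omega\setminus\bigcup_{n\ge j}G_n$. If $m(\Gamma)>0$, then by (a) no convex blocks of $(Y^n)$ converge $\sigma$-locally. So Cauchy noise is the only obstruction to $\sigma$-local compactness. This leads to a criterion that is easy to check.

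**Theorem 4.** *Let $K\subset\mathcal S$ be convex, and suppose that under some equivalent probability measure*
$$\liminf_{t\to\infty}\ \frac1{\log t}\ \sup_{X\in K,\,|H|\le1}\mathbb E\big[t\wedge|(H\cdot X)_T|\big]=0.\tag{1.2}$$
*Then every sequence in $K$ has convex blocks converging $\sigma$-locally to a semimartingale. The statement is false if "$=0$" is replaced by "$\le\varepsilon$", for any $\varepsilon>0$.*

Condition (M) is the case where the supremum in (1.2) stays bounded. Nonnegative supermartingales, the main example in finance, can violate (M) along all convex blocks (Section 6). Nevertheless they carry no Cauchy noise. Put $\mathbb T=(\mathbb Q\cap[0,T])\cup\{T\}$.

**Theorem 5.** *Let $X^n$ be nonnegative supermartingales with $X^n_0=1$. There are convex blocks $(Y^n)$ and a semimartingale $Y\ge0$ with $Y_0=1$ such that:*

*(a) $Y^n\to Y$ $\sigma$-locally.*

*(b) $Z_t=\lim_nY^n_t$ exists a.s. for $t\in\mathbb T$, and $Y-Z$ is nondecreasing on $\mathbb T$.*

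*(c) $Y^n\to Y$ in the Émery topology if and only if $Y_T=Z_T$ a.s.*

*Every $L^1$-bounded sequence of martingales also has convex blocks converging $\sigma$-locally to a semimartingale.*

### 1.4 Sources of the methods

The proof of Theorem 1 adapts Aldous's fixed point method for random measures [A] and the minimal class and Baire category argument of Krivine and Maurey [KM]. Those works use normalized linear combinations in Banach spaces, where one may symmetrize. Here only convex combinations are allowed, no moments exist, and the location $f$ must be found. Markov–Kakutani averaging supplies the approximate fixed points. The final coupling is of Berkes–Philipp type [BP]. Tangent variables are an infinitesimal form of the tangent processes of Jacod [J] and Kwapień–Woyczyński [KW]. The disjointification in Theorem 3 follows [KP, DS99, M].

## 2. Proof of Theorem 1

We may assume that $\mathcal F$ is generated by the $f_n$. Put $K_j=\operatorname{co}\{f_n:n\ge j\}$.

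We use the compactness theorem for stable convergence ([AE]; [BR, Theorem 2.2]). Every bounded sequence in $L^0$ has a subsequence $(g_n)$ and a random probability measure $\mu$ on $\mathbb R$ such that
$$\mathbb E[\zeta h(g_n)]\to\mathbb E\Big[\zeta\int h\,d\mu\Big]\qquad(\zeta\in L^1,\ h\in C_b(\mathbb R)).$$
In that case $(g_n,W)\to(g,W)$ in law for every random vector $W$, where $g$ has conditional law $\mu$ given $\mathcal F$.

In Steps 1–5, assume that $K_1$ is bounded.

**Step 1: a compact set of characteristic functions.** Let $\mathcal H$ be the separable complex Hilbert space $L^2(\mathbb P\otimes\frac12e^{-|u|}du)$, with norm $|\cdot|_2$. The set $\mathcal B=\{\phi\in\mathcal H:|\phi|\le1\text{ a.e.}\}$ is weakly compact and metrizable. All closures in this section are weak closures.

For $0<\lambda\le1$ we have $|\phi(\lambda\,\cdot)|_2\le\lambda^{-1/2}|\phi|_2$. Hence the operations
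$$(\phi\circ_\lambda\psi)(u)=\phi(\lambda u)\,\psi((1-\lambda)u),\qquad0<\lambda<1,$$
are separately weakly continuous on $\mathcal B$. Taking one limit at a time gives
$$\overline{\mathcal E}\circ_\lambda\overline{\mathcal E'}\subset\overline{\mathcal E\circ_\lambda\mathcal E'}\qquad(\mathcal E,\mathcal E'\subset\mathcal B).\tag{2.1}$$
Call a subset of $\mathcal B$ a *class* if it is nonempty, closed, and stable under every $\circ_\lambda$. By induction, a class that contains $\phi_1,\dots,\phi_N$ contains $\prod_i\phi_i(\cdot/N)$.

Let $\chi_g(u)=e^{iug}$. Then $\chi_g\circ_\lambda\chi_{g'}=\chi_{\lambda g+(1-\lambda)g'}$. By (2.1) and compactness,
$$\mathcal C_0=\bigcap_j\overline{\{\chi_g:g\in K_j\}}$$
is a class. By Zorn's lemma it contains a minimal class $\mathcal C$. Weak lower semicontinuity of the norm and boundedness of $K_1$ give
$$\sup_{\phi\in\mathcal C}|\phi(\varepsilon\,\cdot)-1|_2\le\theta(\varepsilon):=\sup_{g\in K_1}|\chi_{\varepsilon g}-1|_2\longrightarrow0\quad(\varepsilon\to0).\tag{2.2}$$

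**Step 2: approximate fixed points are dense in $\mathcal C$.** Fix an integer $k\ge2$ and put $\Lambda\phi(u)=\phi(u/k)^k$. The map $\Lambda$ sends $\mathcal C$ into itself and is Lipschitz for $|\cdot|_2$. It also satisfies $\Lambda(\phi\circ_\lambda\psi)=\Lambda\phi\circ_\lambda\Lambda\psi$. So $d(\phi)=|\Lambda\phi-\phi|_2$ satisfies
$$d(\phi\circ_\lambda\psi)\le\lambda^{-1/2}d(\phi)+(1-\lambda)^{-1/2}d(\psi).\tag{2.3}$$
Take any $\phi\in\mathcal C$ and put $\psi_N(u)=\prod_{i=0}^{N-1}(\Lambda^i\phi)(u/N)$, which lies in $\mathcal C$. The products defining $\psi_N$ and $\Lambda\psi_N$ share all factors but one. Therefore
$$d(\psi_N)\le|(\Lambda^N\phi)(\cdot/N)-\phi(\cdot/N)|_2\le2\theta(1/N)\to0.$$
By compactness, the set
$$\mathcal C'=\bigcap_{\varepsilon>0}\overline{\{\phi\in\mathcal C:d(\phi)<\varepsilon\}}$$
is nonempty. By (2.1) and (2.3) it is a class. Minimality gives $\mathcal C'=\mathcal C$.

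**Step 3: an exact fixed point.** The function $|\cdot|_2$ is lower semicontinuous on the compact metric space $\mathcal C$. By Baire's theorem it has a point of continuity $\phi$, which we choose independently of $k$.

By Step 2 there are $\phi_j\in\mathcal C$ with $\phi_j\to\phi$ weakly and $d(\phi_j)\to0$. Since $|\phi_j|_2\to|\phi|_2$, the convergence holds in norm. Hence
$$\phi(u)=\phi(u/k)^k\qquad\text{for every }k\ge2.\tag{2.4}$$

**Step 4: identification.** Since $\phi\in\mathcal C_0$, there are $g_n\in K_n$ with $\chi_{g_n}\to\phi$ weakly. After passing to a subsequence, the $g_n$ are convex blocks and converge stably to some $\mu$. Then $\phi(\omega,\cdot)$ has the characteristic function of $\mu_\omega$ as a version.

For almost every $\omega$, continuity gives (2.4) for all $u$ and $k$. So $\mu_\omega$ is infinitely divisible, and the continuous logarithm $\ell$ of its characteristic function satisfies $\ell(u)=k\ell(u/k)$. It follows that $\ell(u)=u\ell(1)$ for rational $u\ge0$, and then for all $u\ge0$. Thus
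$$\phi(u)=e^{iuf-\sigma|u|}$$
with $f$ real and $\sigma\ge0$. Both are measurable, since $if-\sigma=\lim_kk(\phi(1/k)-1)$. So $g_n\to f+\sigma C$ stably, where $C$ is standard Cauchy and independent of $\mathcal F$.

**Step 5: coupling.** Adjoin standard Cauchy variables $C_n'$ and uniform variables $\upsilon_n$ on $[0,1]$, all independent of each other and of $\mathcal F$. Put $h_n=(g_n-f)/\sigma$ on $\{\sigma>0\}$ and $h_n=C_n'$ on $\{\sigma=0\}$. By Step 4, $g_n-f-\sigma h_n\to0$ in probability. Also, given any fixed event of positive probability, the conditional distribution function of $h_n$ tends uniformly to the Cauchy distribution function $\Phi$.

We can therefore choose, inductively, increasing indices $n_k$ and finitely valued functions $h_k'$ of $h_{n_k}$ such that:

- $\|h_k'-h_{n_k}\|\le1/k$;
- the conditional distribution function $\Phi_k$ of $h_k'$ given $h_1',\dots,h_{k-1}'$ is uniformly within $1/k$ of $\Phi$.

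This is possible because each stage involves only finitely many conditioning events. Put
$$C_k=\Phi^{-1}\big((1-\upsilon_k)\Phi_k(h_k'-)+\upsilon_k\Phi_k(h_k')\big).$$
Given $(h_i',\upsilon_i)_{i<k}$, the argument of $\Phi^{-1}$ is uniform. So the $C_k$ are i.i.d. standard Cauchy. Since $|\Phi(C_k)-\Phi(h_k')|\le1/k$ and $(C_k)$ is tight, $C_k-h_k'\to0$ in probability. Hence $g_{n_k}-f-\sigma C_k\to0$ in probability. Along a subsequence the errors are summable in $\|\cdot\|$, and so tend to 0 a.s. This proves the bounded case.

**Step 6: arbitrary sequences.** Let
$$p=\lim_{L\to\infty}\sup_{g\in K_j}\mathbb P(|g|>L).$$
This does not depend on $j$, because each $g\in K_1$ satisfies $|g|\le\sum_{n<j}|f_n|+|g'|$ for some $g'\in K_j$.

If $|x|\vee|y|>L'\ge2L$, then $\{\lambda\in[0,1]:|\lambda x+(1-\lambda)y|\le L\}$ has Lebesgue measure at most $4L/L'$. By Fubini's theorem and convexity of $K_1$,
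$$\limsup_{L'\to\infty}\ \sup_{g,g'\in K_1}\mathbb P(|g|\vee|g'|>L')\le p.\tag{2.5}$$
Choose $w_n\in K_n$ such that $E_n=\{|w_n|>n\}$ has probability at least $p-1/n$. By (2.5), $\mathbb P(E_n\triangle E_l)\to0$ as $n,l\to\infty$. So $E_n$ converges in probability to an event $E$ with $\mathbb P(E)=p$, and $|w_n|\to\infty$ in probability on $E$. Taking $g'=w_n$ in (2.5) and letting $n\to\infty$ shows that $1_{E^c}K_1$ is bounded.

Apply the bounded case to $(1_{E^c}f_n)$, and let $g_n$ be the corresponding blocks of $(f_n)$. Choose $\varepsilon_n\in(0,1)$ with $\sup_l\|\varepsilon_n1_{E^c}(w_l-g_n)\|\le2^{-n}$. Then choose $l_n\ge n$ so large that $g_n'=(1-\varepsilon_n)g_n+\varepsilon_nw_{l_n}$ satisfies $\mathbb P(E\cap\{|g_n'|\le n\})\le2^{-n}$. Since $g_n'\in K_n$, a subsequence of $(g_n')$ consists of convex blocks, and it has the required limits. ∎

## 3. Convex blocks

In this section the space is $L^0$ or $\mathcal S$. Since $\|\cdot\|$ is subadditive and $\|\lambda x\|\le\|x\|$ for $|\lambda|\le1$,
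$$\text{the property }\textstyle\sum_n\|x_n-x\|<\infty\text{ passes to all convex blocks of }(x_n).\tag{3.1}$$
Such a sequence also has bounded convex hull, because $\sum_n\|\varepsilon(x_n-x)\|\to0$ by dominated convergence.

**Lemma 6.**

*(a) An $\ell^1$-sequence has no convergent convex blocks.*

*(b) If $(x_n)$ is an $\ell^1$-sequence and $\sum\|y_n-x-x_n\|<\infty$, then a tail of $(y_n)$ is an $\ell^1$-sequence.*

*(c) If $\sigma\ge0$ is not a.s. zero and the $C_n$ are i.i.d. standard Cauchy, then $(\sigma C_n)$ is an $\ell^1$-sequence in $L^0$.*

*Proof.* (a) Half the difference of two blocks has coefficients with $\sum|\alpha_n|=1$.

(b) The convex hull of $(y_n)$ is bounded. Suppose that the lower bound fails on every tail. Then there are unit vectors $\alpha^j\in\ell^1$ with successive finite supports such that $\sum_n\alpha^j_ny_n\to0$. We may assume that $\sum_n\alpha_n^j\to s$. Then $\sum_n\alpha^j_nx_n\to-sx$. So $\sum_n\frac12(\alpha^j_n-\alpha^{j+1}_n)x_n\to0$, a contradiction.

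(c) If $\sum|\alpha_n|=1$, then $C=\sum\alpha_nC_n$ is standard Cauchy. This gives boundedness. Choose $\varepsilon>0$ with $\mathbb P(\sigma>\varepsilon)>2\varepsilon$. Since $\mathbb P(|C|\le\varepsilon)\le\varepsilon$, we get $\|\sigma C\|\ge\varepsilon^3$. ∎

**Lemma 7.** *Conditions 1 and 2 of Theorem 2 are equivalent, and they imply that $K$ is bounded.*

*Proof.* Under condition 1, the sets $\overline{\operatorname{co}}\{x_k:k\ge n\}$ have a common point. This gives condition 2.

Assume condition 2. Let $\mathscr F$ be a family of closed convex subsets of $K$ with the finite intersection property. If $\mathscr F=\{F_1,F_2,\dots\}$ is countable, choose $x_n\in F_1\cap\dots\cap F_n$. A limit of convex blocks of $(x_n)$ is then a common point.

In general, put $\rho(x)=\sup_{F\in\mathscr F}\operatorname{dist}(x,F)$. Construct increasing countable sets $Q_j\subset K$ and $\mathscr F_j\subset\mathscr F$ such that:

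- $\rho=\sup_{F\in\mathscr F_j}\operatorname{dist}(\cdot,F)$ on $Q_j$;
- $Q_{j+1}$ contains the rational convex combinations of $Q_j$ and meets every finite intersection of members of $\mathscr F_j$.

The closure $Q$ of $\bigcup Q_j$ is convex. By the countable case, some $x\in Q$ lies in every member of $\mathscr F_\infty=\bigcup\mathscr F_j$. The functions $\rho$ and $\sup_{F\in\mathscr F_\infty}\operatorname{dist}(\cdot,F)$ are 1-Lipschitz, so they agree on $Q$. Hence $\rho(x)=0$, which proves condition 1.

It remains to prove boundedness. By (3.1), the symmetric convex set $\Delta=K-K$ is closed, and every sequence in it has convex blocks converging in it. It contains no line, since $(nx)$ has no convergent convex blocks when $x\ne0$. So its gauge is a norm on $\operatorname{span}\Delta$.

This norm is complete. Indeed, a sequence $(x_n)$ that is fundamental for the norm lies in a multiple of $\Delta$, so some convex blocks converge in the ambient space to a point $x$. If $x_l-x_n\in\varepsilon\Delta$ for $l,n\ge N$, then $x-x_n\in\varepsilon\Delta$ for $n\ge N$.

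The inclusion of this Banach space in the ambient space has closed graph, since $\Delta$ is closed and $\bigcap_{\varepsilon>0}\varepsilon\Delta=\{0\}$. By the closed graph theorem for complete metric vector spaces, it is continuous. Thus $\Delta$ and $K$ are bounded. ∎

## 4. Tangent variables

Let $\mathcal V$ be the span of a sequence $(X^n)\subset\mathcal S$. Characteristics and Lévy triplets refer to the truncation function $x1_{\{|x|\le1\}}$.

By [JS, II.2.9], the characteristics of $(X^1,\dots,X^d)$ have predictable densities with respect to a predictable increasing process $A^{(d)}$. Let $A$ be the multiple of $t+\sum_d2^{-d}\arctan A^{(d)}_t$ with $\mathbb EA_T=1$. Then $dA^{(d)}\ll dA$ for every $d$, and $A_T\le a$ for some constant $a\ge1$. Define
$$m(D)=\mathbb E(1_D\cdot A)_T,\qquad D\in\mathcal P.$$
Each $X\in\mathcal V$ has characteristics $(b\cdot A,\ c\cdot A,\ F(dx)\,dA)$ for a predictable Lévy triplet $(b,c,F)$. The triplet of $1_D\cdot X$ is $1_D(b,c,F)$.

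**Lemma 8.** *There are an extension $(\hat\Omega,\hat{\mathbb P})$ of $(\bar\Omega,\mathcal P,m)$ and a linear map $X\mapsto\dot X$ from $\mathcal V$ to $L^0(\hat{\mathbb P})$ such that, given $\mathcal P$, the variable $\dot X$ is infinitely divisible with the triplet of $X$.*

*Proof.* Let $\Psi_d(\alpha)$, $\alpha\in\mathbb R^d$, be the Lévy–Khintchine exponent of the triplet of $(X^1,\dots,X^d)$. Put $X=\sum\alpha_nX^n$. By [JS, II.2.42],
$$e^{iX}-\big(e^{iX_-}\Psi_d(\alpha)\big)\cdot A$$
is a local martingale. By uniqueness of the canonical decomposition, $\Psi_d(\alpha)$ is determined $m$-a.e. by the process $X$. In particular, $\Psi_{d+1}(\alpha,0)=\Psi_d(\alpha)$, and $u\mapsto\Psi_d(u\alpha)$ is the exponent of the triplet of $X$.

By continuity in $\alpha$, the identities $\Psi_{d+1}(\alpha,0)=\Psi_d(\alpha)$ hold for all $d$ and $\alpha$ off a single null set. On that set, redefine all exponents to be 0. For each $(\omega,t)$, Kolmogorov's theorem gives a law $\kappa_{\omega,t}$ on $\mathbb R^{\mathbb N}$ whose marginals have characteristic functions $e^{\Psi_d}$. These functions are predictable, so $\kappa$ is a kernel.

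Let $\hat{\mathbb P}=m\otimes\kappa$ on $\bar\Omega\times\mathbb R^{\mathbb N}$, with coordinates $\xi_n$. Set $\dot X=\sum\alpha_n\xi_n$. It has the required conditional law. In particular it vanishes when $X=0$, so the map is well defined. ∎

We will use the canonical representation $X=B+M+J$. Here $J$ is the sum of the jumps larger than 1 in absolute value, $B=b\cdot A$, and $M$ is a local martingale with
$$\langle M\rangle\le\Big(c+\int_{|x|\le1}x^2F(dx)\Big)\cdot A.\tag{4.1}$$
We also use the Paley–Zygmund inequality for independent random signs $\epsilon_i$ and real numbers $x_i$:
$$\mathbb P\Big(\big|\textstyle\sum\epsilon_ix_i\big|\ge\frac12\big(\sum x_i^2\big)^{1/2}\Big)\ge\frac3{16}.\tag{4.2}$$

**Lemma 9.** *There is a constant $c_a$, depending only on $a$, such that $\|1_D\dot X\|\le c_a\|1_D\cdot X\|$ for all $X\in\mathcal V$ and $D\in\mathcal P$.*

*Proof.* Only the conditional law of $1_D\dot X$ matters, so we may replace $X$ by $1_D\cdot X$ and omit $D$. Write $\lesssim$ for inequality up to a constant depending only on $a$.

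*Quadratic variation.* Apply (4.2) to the increments of $X$ along a partition and let the mesh tend to 0. This gives
$$v:=\mathbb E\big[1\wedge[X]_T^{1/2}\big]\lesssim\|X\|.$$

*Drift.* We have $\|J\|\le\mathbb P([X]_T>1)\le v$. Let $\tau=\inf\{t:[B+M]_t\ge1\}\wedge T$. Then $\mathbb P(\tau<T)\le v$ and $[B+M]_\tau\le2(1\wedge[X]_T)$.

Lépingle's inequality [L] states that $\mathbb E[B]_\tau^{1/2}$, and hence $\mathbb E[M]_\tau^{1/2}$, is at most a universal constant times $\mathbb E[B+M]_\tau^{1/2}$. Together with Davis's inequality, it gives $\|M\|\lesssim v$. Therefore
$$\mathbb E[1\wedge(|b|\cdot A)_T]=\|B\|\le\|X\|+\|M\|+\|J\|\lesssim\|X\|.$$

*The other characteristics.* Put
$$q(u)=u^2c+\int(1\wedge u^2x^2)F(dx),\qquad r=\int_1^\infty(1\wedge q(u))\frac{du}{u^2}.$$
The process $q(u)\cdot A$ is the compensator of $u^2\langle X^c\rangle+\sum1\wedge(u\Delta X)^2$. The latter is at most $u^2[X]$ and has jumps at most 1. Stopping it when it reaches 1 gives
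$$\mathbb E[1\wedge(q(u)\cdot A)_T]\le3\,\mathbb E[1\wedge u^2[X]_T].$$
For $y\ge0$ we have $\int_1^\infty(1\wedge u^2y^2)u^{-2}du\le2(1\wedge y)$. For predictable $\zeta\ge0$ we have $\int(1\wedge\zeta)\,dm\le a\,\mathbb E[1\wedge(\zeta\cdot A)_T]$. Combining these estimates,
$$\int\big((1\wedge|b|)+r\big)\,dm\lesssim\|X\|.$$

*A pointwise bound.* It now suffices to show that an infinitely divisible variable $\xi$ with triplet $(b,c,F)$ satisfies $\|\xi\|\le(1\wedge|b|)+5r$. Since $q$ is increasing, $r\ge1\wedge q(1)$. So we may assume $q(1)<1$, and then $q(1)\le r$.

Write $\xi=b+\xi_0+\xi_1$. Here $\xi_1$ is the compound Poisson part formed by the jumps larger than 1 in absolute value, and $\xi_0$ is centered. Then $\mathbb P(\xi_1\ne0)\le q(1)\le r$. Let $\varphi$ be the characteristic function of $\xi_0$. The Lévy–Khintchine formula bounds $1-|\varphi(u)|^2$ both by $u^2q(1)$ and by $4(1\wedge q(u))$. With an independent copy $\xi_0'$,
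$$\mathbb E|\xi_0|\le\mathbb E|\xi_0-\xi_0'|=\frac2\pi\int_0^\infty\frac{1-|\varphi(u)|^2}{u^2}\,du\le\frac2\pi\big(q(1)+4r\big)\le4r.\qquad∎$$

The converse of Lemma 9 holds $\sigma$-locally.

**Lemma 10.** *Let $(Z^n)\subset\mathcal V$ be bounded in $\mathcal S$, and let $D\in\mathcal P$. If $1_D\dot Z^n$ converges in probability, then a subsequence of $(1_D\cdot Z^n)$ converges $\sigma$-locally to some $Y\in\mathcal S$ with $Y=1_D\cdot Y$.*

*Proof.* Put $\gamma(X)=|b|+c+\int(1\wedge x^2)F(dx)$. Estimating $B$, $M$ and $J$ separately, and using (4.1), we get
$$\gamma(X)\le\delta\quad m\text{-a.e.}\quad\Longrightarrow\quad\|X\|\le2\delta+\sqrt\delta.\tag{4.3}$$
In particular, $1_N\cdot X=0$ when $m(N)=0$.

If infinitely divisible laws tend weakly to the point mass at 0, then their values of $\gamma$ tend to 0 [JS, VII.2.9]. So for each $\delta>0$ there is $\delta'>0$ such that every infinitely divisible $\xi$ with $\gamma>\delta$ has $\|\xi\|\ge\delta'$. Consequently
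$$m\big(D\cap\{\gamma(Z^n-Z^l)>\delta\}\big)\le\|1_D(\dot Z^n-\dot Z^l)\|/\delta'\longrightarrow0\qquad(n,l\to\infty).$$
Pass to a subsequence such that $E_n=D\cap\{\gamma(Z^{n+1}-Z^n)>4^{-n}\}$ has $m(E_n)\le2^{-n}$. The set $N=\limsup E_n$ is $m$-null, and
$$D_j=N\cup\Big(\bar\Omega\setminus\bigcup_{n\ge j}E_n\Big)\ \uparrow\ \bar\Omega.$$
By (4.3), $\|1_{D_j\cap D}\cdot(Z^{n+1}-Z^n)\|\le3\cdot2^{-n}$ for $n\ge j$. So $W^j=\lim_n1_{D_j\cap D}\cdot Z^n$ exists in $\mathcal S$. These limits satisfy $1_{D_i}\cdot W^j=W^i$ for $i\le j$. It remains to show that $(W^j)$ converges, since its limit is then the required $Y$.

The set $\mathcal G=\{(H\cdot W^j)_T:j\ge1,\ |H|\le1\}$ is bounded in $L^0$, because $(Z^n)$ is bounded in $\mathcal S$. Suppose that $(W^j)$ does not converge. Then there are $\varepsilon>0$, indices $i_1<j_1<i_2<j_2<\cdots$, and predictable $H^k$ with $|H^k|\le1_{D_{j_k}\setminus D_{i_k}}$, such that $\zeta_k=(H^k\cdot W^{j_k})_T$ satisfies $\|\zeta_k\|>\varepsilon$.

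The $H^k$ have disjoint supports, so every finite sum $\sum\pm\zeta_k$ lies in $\mathcal G$. By (4.2) and Fubini's theorem,
$$\mathbb P\Big(\sum_k\zeta_k^2>4L^2\Big)\le\frac{16}3\sup_{g\in\mathcal G}\mathbb P(|g|>L)\longrightarrow0\qquad(L\to\infty).$$
Hence $\zeta_k\to0$ a.s., a contradiction. ∎

## 5. Proofs of Theorems 2, 3 and 4

### Proof of Theorem 3

By Lemma 9, $(\dot X^n)$ has bounded convex hull. Theorem 1 and linearity give convex blocks $(Y^n)$ with
$$\sum_n\|\dot Y^n-\eta-\sigma C_n\|<\infty.\tag{5.1}$$
Convex blocks of i.i.d. standard Cauchy variables are again i.i.d. standard Cauchy. So (5.1) passes to all further convex blocks, with the same $\eta$ and $\sigma$. Define $\Gamma$ as in (a).

If $m(D\cap\Gamma)>0$, then $1_D\sigma$ is not a.s. zero. By Lemma 6(b,c), a tail of $(1_D\dot Y^n)$ is an $\ell^1$-sequence. Lemma 9 transfers the lower bound to $(1_D\cdot Y^n)$, whose convex hull is bounded. Thus (a) holds for $(Y^n)$ and for all its convex blocks.

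Since $1_{\Gamma^c}\sigma=0$, the variables $1_{\Gamma^c}\dot Y^n$ converge. Apply Lemma 10 and pass to a subsequence. We obtain $Y=1_{\Gamma^c}\cdot Y$ and $D_j\uparrow\bar\Omega$ such that $Z^n=1_{\Gamma^c}\cdot Y^n-Y$ satisfies $1_{D_j}\cdot Z^n\to0$ for each $j$.

For fixed $n$, dominated convergence for stochastic integrals gives $1_{D_j^c}\cdot Z^n\to0$ as $j\to\infty$. So we can choose increasing indices $j_k$ and $n_k$ alternately such that
$$\|1_{D_{j_k}}\cdot Z^{n_k}\|\le2^{-k},\qquad\|1_{D_{j_{k+1}}^c}\cdot Z^{n_k}\|\le2^{-k}.$$
Put $G_k=(D_{j_{k+1}}\setminus D_{j_k})\setminus\Gamma$ and $U^k=1_{G_k}\cdot Z^{n_k}$. After relabeling, (1.1) holds. It follows from (1.1) that $(U^k)$ has bounded convex hull.

Integrating the predictable process $\sum_k\operatorname{sign}(\alpha_k)1_{G_k}$ exchanges $\sum\alpha_kU^k$ and $\sum|\alpha_k|U^k$. Hence
$$\Big\|\sum\alpha_kU^k\Big\|=\Big\|\sum|\alpha_k|U^k\Big\|.$$
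If the convex hull of some tail of $(U^k)$ has positive distance from 0, that tail is an $\ell^1$-sequence, and we discard the earlier terms. Otherwise $(U^k)$ has convex blocks with summable norms. In that case apply the same weights to (1.1) and absorb these blocks into the remainder, using (3.1). In both cases (b) holds. ∎

### Proof of Theorem 2

In $L^0$, apply Theorem 1. If $\sigma=0$, the blocks converge. Otherwise a tail of them is an $\ell^1$-sequence, by Lemma 6(b,c).

In $\mathcal S$, apply Theorem 3. If $m(\Gamma)>0$, part (a) with $D=\bar\Omega$ shows that a tail of $(Y^n)$ is an $\ell^1$-sequence. If $m(\Gamma)=0$, then $Y^n=Y+U^n+R^n$. By part (b) and Lemma 6(b), either $Y^n\to Y$ or a tail of $(Y^n)$ is an $\ell^1$-sequence.

This proves the dichotomy, and with it the implication 3 ⇒ 2. Lemmas 6(a) and 7 give 2 ⇒ 3 and 1 ⇔ 2. ∎

### Proof of Theorem 4

The Émery topology is invariant under equivalent changes of measure, so we work under the measure in (1.2). The supremum there equals $t\sup_{X\in K}\|X/t\|$. In particular $K$ is bounded.

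Given $(X^n)\subset K$, Theorem 1 provides convex blocks with $\dot Y^n\to\eta+\sigma C$ in law, where $C$ is independent of $(\eta,\sigma)$. By Lemma 9,
$$\mathbb E[t\wedge|\eta+\sigma C|]=\lim_nt\|\dot Y^n/t\|\le c_a\,t\sup_{X\in K}\|X/t\|.$$
For fixed $x\in\mathbb R$ and $s\ge0$, we have $\mathbb E[t\wedge|x+sC|]/\log t\to2s/\pi$. Fatou's lemma and (1.2) therefore give $\sigma=0$. So $\dot Y^n$ converges in probability, and Lemma 10 applies.

For sharpness we use the example of [M, Example 3]. Let the filtration be trivial before $T$, and let $K$ be the convex hull of $X^n_t=\varepsilon C_n1_{\{t=T\}}$. The limit in (1.2) is $2\varepsilon/\pi$. Here $\sigma$-local convergence implies convergence in probability of the terminal values. This is impossible for convex blocks, by Lemma 6. ∎

## 6. Nonnegative supermartingales

### Proof of Theorem 5

The nonnegative supermartingales starting at 1 form a convex set. It is bounded in the Émery topology by Burkholder's inequality [CT, Lemma 4.7].

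**Part (a).** Let $X\in\operatorname{co}\{X^n\}$ have triplet $(b,c,F)$. Since $X$ is a supermartingale, $\dot X$ is conditionally integrable and
$$\hat{\mathbb E}[\dot X\mid\mathcal P]=b+\int_{|x|>1}x\,F(dx)\le0.$$
The measure $F$ is carried by $[-X_-,\infty)$. So the quantity
$$\psi:=\log\hat{\mathbb E}[e^{-\dot X}\mid\mathcal P]=-b+\frac c2+\int\big(e^{-x}-1+x1_{\{|x|\le1\}}\big)F(dx)$$
is finite. It is nonnegative by Jensen's inequality.

By Itô's formula, the $[0,1]$-valued submartingale $e^{-X}$ has compensator $(e^{-X_-}\psi)\cdot A$. Hence $\int e^{-X_-}\psi\,dm\le1$. Jensen's inequality also gives
$$\hat{\mathbb E}[|\dot X|\mid\mathcal P]\le2\,\hat{\mathbb E}[(-\dot X)\vee0\mid\mathcal P]\le2\log(1+e^\psi)\le2\psi+2.$$
Therefore
$$\hat{\mathbb E}\big[e^{-X_-}|\dot X|\big]\le4.\tag{6.1}$$

The maximal inequality gives $m(X_->L)\le a/L$. By the Komlós lemma in $L^0_+(m)$, we may pass to convex blocks such that $X^n_-$ converges $m$-a.e. to a finite limit. Then $w=\inf_ne^{-X^n_-}$ is positive $m$-a.e., and (6.1) shows that $(w\dot X^n)$ is bounded in $L^1(\hat{\mathbb P})$.

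The Komlós lemma now gives convex blocks $(Y^n)$ with $\sum_n\|\dot Y^n-\eta\|<\infty$ for some $\eta$. By (3.1), we may apply it once more, on $\Omega\times\mathbb T$, so that also $Y^n_t\to Z_t$ a.s. for $t\in\mathbb T$. Lemma 10 gives (a), along some sets $D_j\uparrow\bar\Omega$.

For $L^1$-bounded martingales, split the terminal values into positive and negative parts. After adding constants and dividing by a common factor, the sequence is a difference of two sequences of nonnegative martingales starting at 1. Construct tangent variables for both sequences together. Make them converge one after the other, using (3.1), and apply Lemma 10.

**Part (b).** Passing to subsequences of $(Y^n)$ and $(D_n)$, we may assume that
$$V^n:=1_{D_n}\cdot Y^n\to Y-1$$
in $\mathcal S$ and a.s. uniformly in time. The remainder $R^n=1_{D_n^c}\cdot Y^n=Y^n-1-V^n$ is a local supermartingale. Since $Y^n\ge0$, and $R^n$ and $V^n$ have no common jumps,
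$$R^n\ge-1-V^n_-.$$
Let $\tau_L=\inf\{t:\sup_n|V^n_t|>L\}\wedge T$. The events $\{\tau_L=T\}$ increase to $\Omega$ a.s., and $R^n\ge-1-L$ on $[0,\tau_L]$.

For $p\in\{1,2\}$, the processes $e^{-pR^n}$ stopped at $\tau_L$ are therefore submartingales, bounded uniformly in $n$. Write their Doob–Meyer decompositions as
$$e^{-pR^n}=1+M^{n,p}+B^{n,p},$$
with $B^{n,p}$ predictable and increasing. By the energy inequality, $(M^{n,p}_{\tau_L})_n$ is bounded in $L^2$.

Itô's formula gives $1_{D_n}\cdot e^{-pR^n}=0$, so $1_{D_n}\cdot M^{n,p}=0$. For any square integrable martingale $N$, it follows that
$$\mathbb E\big[M^{n,p}_{t\wedge\tau_L}N_T\big]=\mathbb E\big[M^{n,p}_{t\wedge\tau_L}(1_{D_n^c}\cdot N)_T\big]\to0.$$
Thus $M^{n,p}_{t\wedge\tau_L}\to0$ weakly in $L^2$. Also $R^n_t\to Z_t-Y_t$ a.s. for $t\in\mathbb T$. For $s<t$ in $\mathbb T$ and any event $G\subset\{\tau_L=T\}$, bounded convergence now gives
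$$\mathbb E\big[1_G\big(e^{p(Y_t-Z_t)}-e^{p(Y_s-Z_s)}\big)\big]=\lim_n\mathbb E\big[1_G(B^{n,p}_t-B^{n,p}_s)\big]\ge0.\tag{6.2}$$
So $Y-Z$ is nondecreasing on $\mathbb T$. Since $Y_0=Z_0$ and $Z\ge0$, right continuity gives $Y\ge0$.

**Part (c).** Émery convergence clearly implies $Y_T=Z_T$. Conversely, suppose that $Y_T=Z_T$. By (6.2), $B^{n,1}_T$ and $B^{n,2}_T$ tend to 0 in probability. Applying the product rule to $(e^{-R^n})^2$ gives
$$B^{n,2}=2e^{-R^n_-}\cdot B^{n,1}+\langle M^{n,1}\rangle+[B^{n,1}]\ \ge\ \langle M^{n,1}\rangle.$$
By Lenglart's inequality, $M^{n,1}\to0$ in $\mathcal S$. Hence $e^{-R^n}\to1$ in the Émery topology. Functions of class $C^2$ act continuously in this topology [E], and $e^{-R^n}$ stays in $[\frac12,2]$ with probability tending to 1. So $R^n\to0$ in $\mathcal S$, and $Y^n\to Y$. ∎

### Remarks

**1. The limit is a gains process of the same kind.** We showed that $Y-1=\lim_n1_{D_n}\cdot Y^n$ in $\mathcal S$. So $Y-1$ lies in every closed convex subset of $\mathcal S$ that contains the $X^n-1$ and is stable under all maps $X\mapsto1_D\cdot X$. An example is the Émery closure of the stochastic integrals with respect to any family of assets. By (b), $Y$ dominates the Komlós limit $Z$.

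**2. Condition (M) can fail in Theorem 5.** Take independent continuous nonnegative local martingales with $X^n_0=1$ and $X^n_T=0$. Then $\mathbb P(\sup_sX^n_s\ge t)=1/t$ for $t\ge1$. A convex block $Y=\sum\lambda_nX^n$ satisfies
$$\mathbb P\big(\sup_sY_s\ge t\big)\ge1-\prod_n(1-\lambda_n/t)\ge1-e^{-1/t}.$$
The suprema of successive blocks are independent, so their averages tend to infinity. Condition (M) implies that the convex hull of the suprema is bounded [M, Lemma 3]. So no sequence of convex blocks satisfies (M).
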